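# Deciding the S-homotopy type of a time flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm deciding whether two finite precubical sets, with or without loops, have weakly S-homotopy equivalent flows, provided that the components of their execution path spaces are virtually nilpotent. Without this hypothesis, the problem is decidable in dimension 2 and undecidable in dimension 3. The algorithm rests on an arithmeticity theorem for self-equivalences of unbased diagrams of spaces. We deduce two further decision procedures, under similar nilpotence hypotheses: one for equivariant homotopy equivalence of finite complexes, and one for equivalence of finite $(\infty,1)$-categories with finite homotopy category.

## 1. Introduction

### 1.1. Presentation of the results

A precubical set $K$ describes a concurrent process, an $n$-cube standing for $n$ simultaneous actions. Gaucher [G1, G2] attaches to it a flow $|K|_{flow}$, which records the states, the spaces of execution paths and their concatenation. In [G3], preparing the study of processes up to homotopy, he shows that this flow has a globular model with one cell per cube. The homotopy type of a finite process is thus given by finite data. Can one tell from these data whether two processes have the same homotopy type?

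The known algorithms compute one path space at a time [Ra, Zi], or compare homological invariants [DGG, Du]. An equivalence of flows is much more than a family of equivalences of path spaces, since the family must commute with concatenation up to coherent homotopy. Moreover, the existence of a map subject to constraints is undecidable even for simply connected spaces [C2]. We show that the existence of an equivalence can nevertheless be decided.

A flow $X$ is *finite* if it has finitely many states and globular cells. The morphisms of the semicategory $\pi_0X$ are called *classes*, and $X_c$ is the component of the path space corresponding to the class $c$. A *factor* of $c$ is a class $b$ with $c=aba'$, where $a$ and $a'$ may be absent. We call $X$

- *locally finite* if every $X_c$ is a finite complex;
- *factor-finite* if every class has finitely many factors.

Finite loopless flows and the finite models of finite precubical sets are locally finite. Locally finite flows and flows with finite $\pi_0$ are factor-finite. A connected space is *virtually nilpotent* if it has a nilpotent finite cover. This holds whenever its fundamental group is finite.

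**Theorem** (Theorem 5.2.1 and Corollary 5.3.1). *Weak S-homotopy equivalence is decidable for finite flows in each of the following classes:*

*(A) locally finite flows with virtually nilpotent components;*

*(B) factor-finite flows with nilpotent components.*

*It is decidable for finite precubical sets of dimension at most $n$, with $n$ part of the input, whose spaces of execution paths of length at most $n$ have virtually nilpotent components.*

A hypothesis on the components is unavoidable.

**Theorem** (Theorem 5.4.1). *For arbitrary finite precubical sets, the problem is decidable in dimension at most 2. It is undecidable for 3-dimensional precubical sets having the same 1-skeleton as the 3-cube.*

The algorithm exists because of the following structural fact.

**Theorem** (Theorem 5.2.2). *For $X$ in class (B), the group of homotopy self-equivalences of $X$ has a finite index subgroup which maps onto an arithmetic group with finite kernel. In particular it is finitely presented.*

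The method has two applications outside concurrency.

**Theorem** (Theorems 6.1.1 and 6.2.1). *For a finite group $G$, equivariant homotopy equivalence is decidable for finite $G$-simplicial sets whose fixed sets have virtually nilpotent components. Joyal equivalence is decidable for finite simplicial sets whose homotopy category is finite and whose mapping spaces have nilpotent components.*

The closest earlier work concerns a single space $Z$, that is, the flow $\mathrm{Glob}(Z)$. Brown [Br] decided homotopy equivalence for simply connected complexes with finite homotopy groups. Nabutovsky and Weinberger [NW] outlined the general simply connected case, and also treated certain pairs. Their strategy, which we follow, is to compare $k$-invariants using the Sullivan–Wilkerson arithmeticity theorem [Su, Wi] and the Grunewald–Segal algorithm [GS]. Šimková gave detailed algorithms for spaces with torsion $k$-invariants [S1] and for rational equivalence [S2]. For diagrams, Filakovský and Vokřínek [FV] compute Postnikov towers, and homotopy classes of maps in the stable range. Variants of the arithmeticity theorem appear in [DDK, Tr, ES, Go].

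Three things have to be added to this strategy.

1. A flow with loops may have infinitely many components, or components of infinite dimension. We reduce it to a finite diagram with computable homology.
2. This diagram need not have coherent base points. We prove arithmeticity for unbased diagrams, without minimal models.
3. The Grunewald–Segal algorithm needs an explicitly given group, which arithmeticity alone does not supply. We recover the algebraic group as a Zariski closure, and build a membership test by induction on the Postnikov tower.

The hypotheses on the inputs are promises, which the algorithms do not check. No complexity bound is claimed, and refinement of observation (T-homotopy) is not considered.

### 1.2. Outline of the paper

Section 2 treats effective homology for diagrams and flows. Section 3 proves arithmeticity for principal towers of diagrams, and Section 4 decides their equivalence. Section 5 contains the results on flows and precubical sets. Section 6 gives the two applications.

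### 1.3. Prerequisites and notations

We use model categories and $\infty$-categories [Lu]. Spaces are simplicial sets, and flows are small categories without identities enriched in spaces. Geometric realization identifies their homotopy theory with that of [G1]. A *weak S-homotopy equivalence* is a morphism which is bijective on states and a weak equivalence on path spaces. A finite flow is given as a finite set of states followed by finitely many pushouts along maps $\mathrm{Glob}(\partial\Delta^m)\to\mathrm{Glob}(\Delta^m)$, its *cells* of dimension $m$.

The derived mapping space is denoted by $\mathrm{Map}$, and its set of components by $[-,-]$. The Postnikov truncation $P_d=\mathrm{cosk}_{d+1}\mathrm{Ex}^\infty$ preserves finite products; we always take $d\ge1$.

Infinite objects are given by programs, and all algorithms are uniform in their inputs. To find something *by search* is to enumerate candidates until a semi-decidable condition, known to have a solution, is met.

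Algebraic groups are affine of finite type over $\mathbb Q$, and are viewed as functors on commutative $\mathbb Q$-algebras. Arithmetic groups are finitely presented. Their intersections with algebraic subgroups and their images under surjections of algebraic groups are arithmetic [Se].

## 2. About effective homology

### 2.1. Effective group

This subsection and the next follow ideas of [Sc, C1, FV].

An abelian group is *enumerable* if it is given by a recursively enumerable presentation. It is *effective* if we are also given finitely many generators and a finite complete set of relations among them. Homomorphisms are assumed computable. An element of an effective group is expressed in the generators by search. So kernels and cokernels of maps of effective groups are effective.

**2.1.1. Lemma.** *In an exact sequence $A\to B\to C\to D\to E$ of enumerable groups, if $A,B,D,E$ are effective, then so is $C$.*

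*Proof.* The group $C$ is an extension of $\ker(D\to E)$ by $\operatorname{coker}(A\to B)$. Lift the generators of the kernel, and express the lifted relations in the generators of $B$, both by search. ∎

The homology groups of a computable complex or space are enumerable. We say that it has *effective homology* if they are effective, uniformly in the degree. By the lemma, this property satisfies two-out-of-three in short exact sequences of complexes. It also passes from the $E^2$-term of a computable first quadrant spectral sequence to its abutment.

For a finitely generated abelian group $M$, put $E(M,n)_q=C^n(\Delta^q;M)$ and $K(M,n+1)_q=Z^{n+1}(\Delta^q;M)$. The coboundary $\delta:E(M,n)\to K(M,n+1)$ is a principal fibration with contractible total space.

**2.1.2. Lemma.** *Let $n\geq1$. If $B$ has effective homology and $k:B\to K(M,n+1)$ is computable, then the pullback of $\delta$ along $k$ has effective homology.*

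*Proof.* The fibre $K(M,n)$ has effective homology [C1, Section 3]. Filter by the skeleta of $B$. Lifting simplices and using the principal action gives a computable isomorphism $C_p(B)\otimes H_q(K(M,n))\to E^1_{p,q}$. The structure group is connected, so $E^2_{p,q}=H_p(B;H_qK(M,n))$ with constant coefficients. This group is effective. ∎

### 2.2. Diagram of spaces

Let $J$ be a category with finitely many morphisms. A *diagram* is a functor from $J$ to spaces, and a *module* is a functor from $J$ to abelian groups. A module is *free* if it is a sum of modules $\mathbb ZJ(j,-)$.

The bar construction
$$QZ(j)_p=\{(j_0\to\cdots\to j_p\to j,\ z\in Z(j_0)_p)\}$$
is a computable functorial cofibrant replacement of a diagram $Z$. Its chain complex consists of free modules. Put $C^*(Z;M)=\mathrm{Hom}_J(C_*QZ,M)$. Then
$$\pi_i\mathrm{Map}(Z,K(M,m))=H^{m-i}(Z;M).$$

**2.2.1. Lemma.** *Let $C$ be a non-negatively graded complex of free modules, with computable basis and objectwise effective homology. Then $C$ is computably chain homotopy equivalent to a complex of finitely generated free modules.*

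*Proof.* Build a map $F\to C$ degree by degree. Suppose its cone has no homology below degree $q$. The groups $H_q(\mathrm{cone})(j)$ are effective by Lemma 2.1.1. Kill them by adding finitely many free generators to $F_q$.

The final cone is acyclic, free and bounded below. A contraction is found on basis elements by search, recursively in the degree. It provides the homotopy inverse and the homotopies. ∎

So, for $M$ finitely generated, we can compute the cohomology of $\mathrm{Hom}_J(C,M)$, cocycles representing its generators, the class of a computable cocycle, and a primitive when this class is zero. This applies to diagrams with objectwise effective homology, and to the cones of computable maps between them.

### 2.3. The path spaces of a finite flow

In each simplicial degree, a finite flow $X$ is the free semicategory on the degeneracies of its cells. So it is computable, and $\pi_0X$ is finitely presented by the cells of dimensions 0 and 1.

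**2.3.1. Lemma.** *Let $X,Y$ be finite factor-finite flows. One can solve the word problem in $\pi_0X$ and list the factors of a class. There are finitely many isomorphisms $\pi_0X\to\pi_0Y$, and one can list them.*

*Proof.* Equality of words is semi-decidable. Given a word $w$, search for a finite semigroup $F$ with zero, a homomorphism $h:\pi_0X\to F$ with $h(w)\ne0$, and words $w_f$ with $h(w_f)=f$ for $f\neq0$, such that the equalities
$$g=w_{h(g)},\qquad w_f\,g=w_{fh(g)}$$
hold in $\pi_0X$ for every generator $g$, whenever the right-hand index is nonzero. Such data exist: take for $F$ the factors of $w$ together with $0$, all other products being $0$.

By induction on length, every word $u$ with $h(u)\ne0$ equals $w_{h(u)}$. Hence $u=w$ if and only if $h(u)=h(w)$. The factors of $w$ are among the $w_f$, so they are found by finitely many such tests.

The prefixes of a shortest word for a class represent distinct factors. So a class with $r$ factors has a word of length at most $r$. Isomorphisms preserve the number of factors. This leaves finitely many candidates for the images of the generators in each direction, and they are tested with the word problem. ∎

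If $X$ is locally finite, one can list the nondegenerate simplices of $X_c$. Its vertices are found by exploring a finite connected graph, and a simplex is a word no longer than its vertices.

The next result covers infinite components. It is an effective homological relative of Serre's finiteness theorem for loop spaces and of Farley's theorem on diagram groups of finite semigroups [Fa].

**2.3.2. Proposition.** *If $X$ is finite and factor-finite, then every $X_c$ has effective homology.*

*Proof.* Let $X_+$ be $X$ with identities $e_\alpha$ adjoined. Let $A=\mathbb Z[X_+]$ be its simplicial category ring, let $k\subset A$ be spanned by the identities, and put $M=\pi_0A$. These rings are graded by the morphisms of $\pi_0X_+$, and $(\pi_nA)_c=H_n(X_c)$. The part of degree $c$ of a tensor product over $k$ is a sum over the factorizations of $c$, which is finite and computable by Lemma 2.3.1. Effectivity is understood in each degree $c$.

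Each $A_q$ is the tensor algebra over $k$ on the degeneracies $g:\alpha\to\beta$ of the cells. So the kernel $\Omega$ of the multiplication $A\otimes_kA\to A$ is degreewise the sum of the bimodules $Ae_\alpha\otimes e_\beta A$ generated by the elements $g\otimes1-1\otimes g$. For a graded simplicial left $A$-module $B$, let
$$F(B)=\mathrm{cone}\,(M\otimes_A\Omega\otimes_AB\longrightarrow M\otimes_kB).$$
The sequence $0\to M\otimes_A\Omega\to M\otimes_kA\to M\to0$ is degreewise a projective resolution. Therefore $F$ is exact and computes $M\otimes^{\mathbb L}_AB$.

By the Leibniz rule, the order of attachment of the cells gives a finite filtration of $M\otimes_A\Omega\otimes_AB$. A cell of dimension $m$ from $\alpha$ to $\beta$ contributes the quotient
$$Me_\alpha\otimes(\mathbb Z[\Delta^m]/\mathbb Z[\partial\Delta^m])\otimes e_\beta B.$$
Consequently $F(B)$ has effective homology whenever $B$ does.

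Let $n\ge1$, and suppose that $\pi_iA$ is effective for $i<n$; this is clear for $n=1$. Let $I\subset A$ be the ideal of simplices whose restriction to the $(n-1)$-skeleton vanishes. Then $\pi_iI=\pi_iA$ for $i\ge n$, and $\pi_iI=0$ for $i<n$. So $A/I$ has effective homology. Since $F(A)\simeq M$ is concentrated in degree zero, there are computable isomorphisms
$$H_{n+1}F(A/I)\cong H_nF(I)\cong M\otimes_M\pi_nI=\pi_nA.$$
The first is the connecting map, and the second is inverse to $x\mapsto1\otimes x$. Thus $\pi_nA$ is effective. ∎

The proof applies unchanged to a simplicial category with finitely many cells and finite $\pi_0$, in place of $X_+$.

## 3. The automorphism group of a principal tower is arithmetic

### 3.1. Principal tower

Fix $J$ and integers $n_1,n_2,\ldots\ge1$, the *type*. We define the space $\mathcal T_s$ of *towers* with $s$ stages, together with the top diagram $T_s$ of each tower. The space $\mathcal T_0$ is a point, and $T_0$ is the terminal diagram. The space $\mathcal T_{s+1}$ classifies triples consisting of a tower in $\mathcal T_s$, a finitely generated module $M_{s+1}$, and a map
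$$k_{s+1}:T_s\to K(M_{s+1},n_{s+1}+1).$$
The new top $T_{s+1}$ is the homotopy fibre of $k_{s+1}$. No base points are involved.

For a given tower, let $\mathcal G_s$ be the loop space of $\mathcal T_s$ at its first $s$ stages, and put $\Gamma_s=\pi_0\mathcal G_s$. When passing from $s$ to $s+1$, we write $M,n,k$ for $M_{s+1},n_{s+1},k_{s+1}$, and $H^m$ for $H^m(T_s;M)$.

Forgetting $k$ is a fibration with fibre $\mathrm{Map}(T_s,K(M,n+1))$. It yields exact sequences
$$\pi_{i+1}\mathcal G_s\to H^{n-i}\to\pi_i\mathcal G_{s+1}\to\pi_i\mathcal G_s\to H^{n+1-i}\qquad(i\ge1),\tag{1}$$
$$\pi_1\mathcal G_s\to H^n\to\Gamma_{s+1}\to\mathrm{Stab}[k]\to1,\tag{2}$$
where the stabilizer is taken in $\Gamma_s\times\mathrm{Aut}_J(M)$.

### 3.2. The canonical tower of a diagram

Fix $d$. Let $Z$ be a diagram of connected spaces with finitely generated homology groups. Starting from $u_0:Z\to T_0$, we construct maps $u_s:Z\to T_s$ with connected homotopy fibres. For one space, this is the classical principal refinement of the Postnikov tower.

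If the relative homology $H_i(u_s)$ vanishes for $i\le d+1$, stop. Otherwise let $n\geq1$ be least with $M:=H_{n+1}(u_s)\ne0$. Consider the space of pairs consisting of a map $k:T_s\to K(M,n+1)$ and a nullhomotopy of $ku_s$. Its homotopy groups are the relative cohomology groups of $u_s$ in degrees at most $n+1$, so it is the discrete set $\mathrm{Hom}_J(M,M)$. The identity of $M$ defines $k$, the next stage $T_{s+1}$, and a lift $u_{s+1}$. The fibres of $u_{s+1}$ are again connected; for $n=1$ this uses the relative Hurewicz theorem.

The result is the *canonical tower* of $Z$. All choices form contractible spaces. The tower depends only on $P_dZ$, because its stages are $d$-truncated and $Z\to P_dZ$ is $(d+1)$-connected.

**3.2.1. Proposition.** *Suppose all the $Z(j)$ are nilpotent. Then the construction stops at a stage $r$, with $T_r\simeq P_dZ$. Moreover $\mathcal G_r$ is equivalent to the space of self-equivalences of $P_dZ$.*

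*Proof.* Fix $j$, and let $F$ be the fibre of $u_s(j)$. For $s=0$ it is $Z(j)$. Suppose that $\pi_iF=0$ for $i<n$, that $\pi_iF=\pi_iZ(j)$ for $i>n$, and that $\pi_nF$ is a term of the lower central series for the action of $\pi_1Z(j)$ on $\pi_nZ(j)$.

By the relative Hurewicz theorem, $H_{n+1}(u_s(j))$ is the group of coinvariants of $\pi_nF$. By nilpotence it vanishes only if $\pi_nF$ does. The next fibre is the fibre of the map $F\to K(M(j),n)$ realizing this quotient. So one step replaces $\pi_nF$ by the next term of the series, and changes no other group. As $J$ is finite, all fibres are $d$-connected after finitely many steps. This proves the first claim.

Now take a tower equivalent to the canonical one, together with any equivalence from $P_dZ$ to its top. By transport of structure, this pair is an outcome of the construction applied to $P_dZ$. Conversely, every outcome is such a pair. So the space of these pairs is contractible. It is the fibre of $B\mathcal G_r\to B\mathrm{Aut}(P_dZ)$. ∎

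### 3.3. Arithmeticity

Call a homomorphism $\Gamma\to\mathbf G(\mathbb Q)$ *arithmetic* if it has finite kernel and arithmetic image. We recall two standard facts with their proofs.

**3.3.1. Lemma.** *(a) For a finitely generated module $M$, the functor $\mathbf{Aut}(M):R\mapsto\mathrm{Aut}_J(M\otimes R)$ of $R$-linear automorphisms is an algebraic group, and $\mathrm{Aut}_J(M)\to\mathbf{Aut}(M)(\mathbb Q)$ is arithmetic.*

*(b) Let $1\to\mathbf U\to\mathbf G\to\mathbf S\to1$ be an extension of algebraic groups, with $\mathbf U$ a vector group. A subgroup $\Gamma\subset\mathbf G(\mathbb Q)$ which meets $\mathbf U(\mathbb Q)$ in a lattice and has arithmetic image in $\mathbf S(\mathbb Q)$ is arithmetic.*

*Proof.* (a) The ring $E=\mathrm{End}_J(M)$ is additively finitely generated, and $\mathbf{Aut}(M)(R)=(E\otimes R)^\times$. Let $m\geq1$ annihilate the torsion of $E$, and put $\bar E=E/\text{torsion}$. The ideal $mE$ maps bijectively onto $m\bar E$. So the units of $\bar E$ congruent to $1$ modulo $m$ lift to units of $E$. Thus $E^\times\to\bar E^\times$ has finite kernel and image of finite index.

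(b) Choose an arithmetic subgroup $\Lambda\subset\mathbf G(\mathbb Q)$. After passing to finite index subgroups, $\Gamma$ and $\Lambda$ have the same image in $\mathbf S(\mathbb Q)$. The group $\Gamma$ is finitely generated. Write its generators as $u_i\lambda_i$, with $u_i\in\mathbf U(\mathbb Q)$ and $\lambda_i\in\Lambda$.

For some $m$, the lattice $L=\frac1m(\Lambda\cap\mathbf U(\mathbb Q))$ contains all the $u_i$. It is normalized by $\Lambda$, so $L\Lambda$ is a group containing $\Gamma$ and $\Lambda$, and it meets $\mathbf U(\mathbb Q)$ in $L$. Both subgroups map onto $L\Lambda/L$ and meet $L$ with finite index. So both have finite index. ∎

**3.3.2. Theorem.** *For every tower and every $s$, there are an algebraic group $\mathbf G_s$ and an arithmetic homomorphism $\Gamma_s\to\mathbf G_s(\mathbb Q)$. For every finitely generated module $M$, the actions of $\Gamma_s\times\mathrm{Aut}_J(M)$ on $H^m(T_s;M)\otimes\mathbb Q$ and on the $M_r(j)\otimes\mathbb Q$, $r\le s$, come from algebraic representations of $\mathbf G_s\times\mathbf{Aut}(M)$.*

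*Proof.* For a commutative $\mathbb Q$-algebra $R$, define spaces $\mathcal T_s(R)$ by the dual recursion. The top of an object is now a $J^{op}$-diagram of commutative differential graded $R$-algebras, equal to $R$ for $s=0$. An object of $\mathcal T_{s+1}(R)$ consists of

- an object of $\mathcal T_s(R)$, with top $A$;
- a $J^{op}$-diagram $V$ of finitely generated projective $R$-modules;
- a derived map of diagrams of complexes $V[-n-1]\to A$.

Its top is $A\otimes^{\mathbb L}_{\mathrm{Sym}_R(V[-n-1])}R$. These spaces are functorial in $R$.

For $V=\mathrm{Hom}(M,\mathbb Q)$, the inclusion of the lowest reduced cohomology gives a natural equivalence $\mathrm{Sym}(V[-n-1])\simeq C^*(K(M,n+1);\mathbb Q)$, cochains being taken objectwise. Since $n+1\ge2$, the Eilenberg–Moore theorem applies. By induction we obtain maps $\mathcal T_s\to\mathcal T_s(\mathbb Q)$ sending a tower to an object whose top $A_s$ is the diagram of rational cochain algebras of $T_s$.

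Let $\mathcal G_s(R)$ be the loop space of $\mathcal T_s(R)$ at the image of our tower. Resolving $V$ and $C_*T_s$ by finitely generated free modules gives
$$\pi_i\mathrm{Map}(V[-n-1],A_s\otimes R)=H^{n+1-i}(T_s;M)\otimes R.\tag{3}$$
So (1) and (2) map to analogous exact sequences for $\mathcal G_s(R)$, natural in $R$, with $H^m\otimes R$ in place of $H^m$. We prove the following by induction on $s$, the case $s=0$ being trivial.

(i) For $i\ge1$, the group $\pi_i\mathcal G_s$ is finitely generated, the functor $R\mapsto\pi_i\mathcal G_s(R)$ is a vector group, and $\pi_i\mathcal G_s\otimes\mathbb Q\cong\pi_i\mathcal G_s(\mathbb Q)$.

(ii) The functor $\mathbf G_s:R\mapsto\pi_0\mathcal G_s(R)$ is an algebraic group, and $\Gamma_s\to\mathbf G_s(\mathbb Q)$ is arithmetic.

Assume these hold for $s$. By (3), which is valid in all degrees, $\mathbf G_s(R)\times\mathbf{Aut}(M)(R)$ acts $R$-linearly on $H^m\otimes R$, naturally in $R$. The same is true for the $M_r(j)\otimes R$. These are the representations in the statement. In particular, the stabilizer $\mathbf S$ of $[k]\otimes1$ is an algebraic group.

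In characteristic zero, homomorphisms of vector groups are linear. So, for each $i\ge0$, the exact sequences present the functor $\pi_i\mathcal G_{s+1}(-)$ as an extension of an algebraic group $\mathbf B$ by a vector group $\mathbf U$, exact on $R$-points for every $R$. Here $\mathbf B$ is a vector group if $i\ge1$, and $\mathbf B=\mathbf S$ if $i=0$. Lifting the tautological point of $\mathbf B$ over its coordinate ring gives a natural section. The extension is therefore $\mathbf U\times\mathbf B$ as a set-valued functor, so it is an algebraic group.

For $i\ge1$ this group is commutative and unipotent, hence a vector group. The five lemma applied to (1) completes the proof of (i).

For (ii), the torsion of $H^{n+1}$ is finite, so $\mathrm{Stab}[k]$ has finite index in the stabilizer of $[k]\otimes1$ in $\Gamma_s\times\mathrm{Aut}_J(M)$. By induction and Lemma 3.3.1(a), the map $\mathrm{Stab}[k]\to\mathbf S(\mathbb Q)$ is arithmetic. By (i), the cokernel of $\pi_1\mathcal G_s\to H^n$ maps with finite kernel onto a lattice of $\mathbf U(\mathbb Q)$. So (2) shows that $\Gamma_{s+1}\to\mathbf G_{s+1}(\mathbb Q)$ has finite kernel, and that its image satisfies the hypotheses of Lemma 3.3.1(b). ∎

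## 4. Comparing principal towers

### 4.1. Two orbit algorithms

We use two published algorithms.

- [DJK] Given finitely many matrices in $GL_N(\mathbb Q)$, one can compute equations for the Zariski closure of the group they generate.
- [GS, Algorithms A and B] Given rational equations for an algebraic subgroup $\mathbf H\subset GL_N$, one can compute generators of $\mathbf H(\mathbb Z)$, and decide whether two vectors of $\mathbb Q^N$ lie in the same $\mathbf H(\mathbb Z)$-orbit.

**4.1.1. Lemma.** *Let $V$ be a finitely generated abelian group. Let $\Gamma\subset\mathrm{Aut}(V)$ be given by generators and a membership test. Assume that its image in $GL(V/\mathrm{torsion})$ has finite index in the integer points of its Zariski closure. Then, for $v,w\in V$, one can compute generators of the stabilizer $\Gamma_v$ and decide whether $w\in\Gamma v$.*

*Proof.* Compute the Zariski closure $\mathbf H$. The map $\mathrm{Aut}(V)\to GL(V/\text{torsion})$ is onto, with computable finite kernel. Let $\Lambda$ be the preimage of $\mathbf H(\mathbb Z)$, and let $\Lambda'\subset\Lambda$ be the stabilizer of $v$ modulo torsion. By [GS] we compute generators of $\Lambda'$.

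The subgroup $\Gamma_v\subset\Lambda'$ has finite index and decidable membership. Exploring its coset graph gives a transversal $t_1,\dots,t_m$ of $\Lambda'/\Gamma_v$ and Schreier generators of $\Gamma_v$.

Use [GS] to decide whether some $\lambda\in\Lambda$ sends $v$ to $w$ modulo torsion. If not, then $w\notin\Gamma v$. If so, find one by search. Then $w\in\Gamma v$ if and only if some $\lambda t_i$ belongs to $\Gamma$ and sends $v$ to $w$. ∎

**4.1.2. Lemma.** *Let $\Theta$ be a nilpotent group, given by finitely many generators and a bound $c$ on its class. Let it act nilpotently on a finitely generated abelian group $V$, by given matrices. Then one can compute words generating $\Theta_v$ and decide whether $w\in\Theta v$.*

*Proof.* Put $V_0=V$ and $V_{i+1}=\sum_g(g-1)V_i$, the sum being over the generators. This invariant filtration reaches $0$. Let $\Theta^i$ be the stabilizer of $v$ modulo $V_i$. The map
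$$\Theta^i\to V_i/V_{i+1},\qquad g\mapsto gv-v,$$
is a homomorphism with kernel $\Theta^{i+1}$. Given generators of $\Theta^i$, this kernel is generated by their iterated commutators of weights $2,\dots,c$, together with words lifting generators of the group of linear relations among their images. By induction we reach $\Theta_v$.

Suppose $w\equiv v$ modulo $V_i$. Any element sending $v$ to $w$ lies in $\Theta^i$. So either $w-v$ is not in the image of the above homomorphism, and then $w\notin\Theta v$, or we can move $w$ by an element of $\Theta^i$ to get $w\equiv v$ modulo $V_{i+1}$. Iterate. ∎

### 4.2. Strict model of a tower

A *computable tower* is given by computable cocycles $k_{s+1}\in C^{n_{s+1}+1}(T_s;M_{s+1})$, where, as in [FV],
$$T_{s+1}=QT_s\times_{K(M,n+1)}E(M,n).$$
Its stages have objectwise effective homology by Lemma 2.1.2.

If $Z$ is computable with objectwise effective homology, each stage of its canonical tower is computable. Indeed, given $u_s:Q^sZ\to T_s$, Lemma 2.2.1 yields a relative cocycle $(k,b)$ representing the identity of $M$, with $\delta b=u_s^*k$. Put $u_{s+1}=(Qu_s,b)$.

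*Strict isomorphisms* of computable towers $T,T'$ are defined inductively, like the effective equivalences of [S1]. Take a strict isomorphism $f$ of the first $s$ stages, an isomorphism $a:M\to M'$, and a computable cochain $b$ with $\delta b=f^*k'-a_*k$. They define
$$T_{s+1}\to T'_{s+1},\qquad(x,e)\mapsto(Qf(x),\,a_*e+b(x)).$$
Strict isomorphisms represent paths in $\mathcal T_s$. Their composites, inverses and actions on cohomology are computable.

If $f^*[k']=a_*[k]$, a suitable $b$ is computed by Lemma 2.2.1. We call this *lifting* $(f,a)$. When $f$ and $a$ are identities, $b$ is any cocycle. These *translations* realize the map $H^n\to\Gamma_{s+1}$ of (2).

Put $L_s=\bigoplus_{r\le s}\bigoplus_jM_r(j)$. Let $\Theta_s$ and $\Delta_s$ be the kernel and the image of $\Gamma_s\to\mathrm{Aut}(L_s)$. Sequence (2) restricts to an exact sequence
$$H^n\to\Theta_{s+1}\to(\Theta_s)_{[k]}\to1.\tag{4}$$

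**4.2.1. Lemma.** *The group $\Theta_s$ acts nilpotently on $H^m(T_s;M)$, for all $m$ and all finitely generated $M$.*

*Proof.* First, it acts nilpotently on each $H_q(T_s(j))$. This follows by induction from the Serre spectral sequence: $\Theta_{s+1}$ fixes $M_{s+1}$, so it acts on $E^2$ through the action of $\Theta_s$ on the homology of the base. Now use the spectral sequence $\mathrm{Ext}_J^p(H_qT_s,M)\Rightarrow H^{p+q}(T_s;M)$. ∎

### 4.3. The algorithm

**4.3.1. Theorem.** *It is decidable whether two computable towers with finitely many stages are equivalent.*

*Proof.* We may assume that they have the same type. By induction on $s$ we compute

(a) strict automorphisms generating $\Gamma_s$, strict automorphisms generating $\Theta_s$, and a bound on the nilpotency class of $\Theta_s$;

(b) a membership test for $\Delta_s\subset\mathrm{Aut}(L_s)$;

(c) a strict isomorphism $f$ between the first $s$ stages of $T$ and $T'$, unless we find that they are inequivalent.

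There is nothing to do for $s=0$. Suppose these data are known for $s$.

*Step 1: the coefficients.* If $M(j)\not\cong M'(j)$ for some $j$, stop. Otherwise identify these groups. The group $\prod_j\mathrm{Aut}(M(j))$ acts faithfully on
$$\bigoplus_jM(j)\ \oplus\bigoplus_{j\to j'}\mathrm{Hom}(M(j),M(j')),$$
and satisfies the hypotheses of Lemma 4.1.1. The two module structures are two vectors of the second summand. So we compute generators of $\mathrm{Aut}_J(M)$, and either find an isomorphism $a_0:M\to M'$ or stop.

*Step 2: the group acting on the $k$-invariant.* Let $\bar\Gamma$ be the image of $\Gamma_s\times\mathrm{Aut}_J(M)$ in $\mathrm{Aut}(H^{n+1}\oplus L_{s+1})$. We know generators of it. By Theorem 3.3.2, its image modulo torsion is arithmetic in the image of an algebraic representation. So it has finite index in the integer points of its Zariski closure.

To test membership in $\bar\Gamma$, it suffices to consider triples
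$$(h,x,a)\in\mathrm{Aut}(H^{n+1})\times\mathrm{Aut}(L_s)\times\mathrm{Aut}_J(M).$$
Test whether $x\in\Delta_s$. If so, find by search a preimage $\gamma\in\Gamma_s$. The triple lies in $\bar\Gamma$ if and only if the automorphism $(\gamma,a)^{-1}h$ of $H^{n+1}$ is induced by an element of $\Theta_s$. This is an orbit problem for a tuple of generators of $H^{n+1}$, and it is decided by Lemmas 4.2.1 and 4.1.2.

Hence Lemma 4.1.1 applies to $\bar\Gamma$.

*Step 3: the comparison.* The first $s+1$ stages are equivalent if and only if $(a_0^{-1})_*f^*[k']$ lies in $\bar\Gamma[k]$. This is now decidable. If it holds, find by search a correction of $(f,a_0)$ which matches the two classes, and lift it. This gives (c).

*Step 4: the new groups.* By (4), the group $\Theta_{s+1}$ is generated by translations and by lifts of generators of $(\Theta_s)_{[k]}$. The latter are computed by Lemma 4.1.2. Conjugation acts on translations through the action of $\Theta_s$ on $H^n$. So the class of $\Theta_{s+1}$ is at most that of $\Theta_s$ plus the length of this nilpotent action, which is computable.

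By (2), the group $\Delta_{s+1}$ is the image of $\bar\Gamma_{[k]}$ in $\mathrm{Aut}(L_{s+1})$. Compute generators of $\bar\Gamma_{[k]}$, find preimages in $\Gamma_s\times\mathrm{Aut}_J(M)$ by search, and lift them. Together with $\Theta_{s+1}$, these lifts generate $\Gamma_{s+1}$. This gives (a).

Finally, $(x,a)\in\mathrm{Aut}(L_s)\times\mathrm{Aut}_J(M)$ belongs to $\Delta_{s+1}$ if and only if $x$ has a preimage $\gamma\in\Gamma_s$ and $(\gamma,a)^{-1}[k]\in\Theta_s[k]$. This is decidable by induction and Lemma 4.1.2. This gives (b). ∎

### 4.4. Comparing diagrams

**4.4.1. Theorem.** *Let $Z,Z'$ be $J$-diagrams of connected spaces.*

*(a) If they are computable, and objectwise nilpotent with effective homology, then it is decidable whether $P_dZ\simeq P_dZ'$.*

*(b) If they consist of finite virtually nilpotent simplicial sets, then the relation $P_dZ\not\simeq P_dZ'$ is semi-decidable.*

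*Proof.* (a) By Proposition 3.2.1, the truncations are equivalent if and only if the canonical towers are. Apply Theorem 4.3.1.

(b) Fix $m\ge1$. Let $\Pi(j)$ be the edge-path groupoid of $Z(j)$ modulo the $m$-th powers of all loops. It is functorial in $j$. It is finite, because finitely generated virtually nilpotent torsion groups are finite. To compute it, search for a finite quotient of exponent dividing $m$ whose multiplication table follows from the defining relations.

Let $J_Z\to J$ be the Grothendieck construction of $\Pi$; the category $J_Z$ is finite. For a vertex $x$ of $Z(j)$, let $\tilde Z(j,x)$ be the connected finite cover of $Z(j)$ whose vertices are the arrows of $\Pi(j)$ with target $x$. This is a $J_Z$-diagram, that of the homotopy fibres of $Z\to B\Pi$. The homotopy left Kan extension of $P_d\tilde Z$ along $J_Z\to J$ is computed fibrewise, and so is $P_dZ$.

It follows that $P_dZ\simeq P_dZ'$ if there is an equivalence of categories $e:J_Z\to J_{Z'}$ over $J$ with $P_d\tilde Z\simeq e^*P_d\tilde Z'$. The converse holds because $B\Pi$ and the homotopy fibres of $P_dZ\to B\Pi$ are functorial in $P_dZ$. There are finitely many such $e$.

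Now enumerate the pairs $(m,s)$. For each $e$, compare the canonical towers of $\tilde Z$ and $e^*\tilde Z'$ through stage $s$, by Theorem 4.3.1. Halt if they differ for every $e$. If we halt, then $P_dZ\not\simeq P_dZ'$.

Conversely, for sufficiently divisible $m$ all the covers are nilpotent. For large $s$ their towers are then complete, by Proposition 3.2.1. So we halt whenever $P_dZ\not\simeq P_dZ'$. ∎

## 5. Comparing flows

### 5.1. Realizing a flow as a finite diagram

For a finite poset $P$, let $W(P)$ be the following flow. Its states are the elements of $P$. Its path space from $\alpha$ to $\beta$ is the nerve of the poset of chains $\alpha=x_0<\dots<x_p=\beta$ with $p\ge1$, and composition is union. It has one globular cell of shape $I^{p-1}$ for each chain, where $I=\Delta^1$. Triangulating these cubes makes it a finite flow, and $W(P)\to P$ is a weak equivalence.

Fix a semicategory $C$. A *flow over $C$* is a flow $Y$ with a morphism to $C$ which is the identity on states. Write $Y_c$ for the fibre over $c$. These flows form a simplicial model category, with weak equivalences, fibrations and cotensors determined on the $Y_c$.

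Let $J_\infty$ be the category of composable sequences $j=(c_1,\dots,c_p)$, $p\ge1$, viewed as morphisms $\{0<\dots<p\}\to C$. Its arrows go from a sequence to its restrictions along increasing injections. The *nerve* of $Y$ is the $J_\infty$-diagram
$$NY(c_1,\dots,c_p)=Y_{c_1}\times\dots\times Y_{c_p}.$$

**5.1.1. Lemma.** *The nerve is fully faithful on derived mapping spaces. The homotopy matching map of $NY$ at $(c_1,\dots,c_p)$ is a base change of $Y_c\to\mathrm{Map}(\partial I^{p-1},Y_c)$, where $c=c_1\cdots c_p$.*

*Proof.* Let $W(j)$ be the flow over $C$ obtained by pushing $W(\{0<\dots<p\})$ forward along the map of states. It is a cofibrant model of the free flow on $p$ paths lying over $c_1,\dots,c_p$. So $NY(j)\to\mathrm{Map}(W(j),Y)$ is a weak equivalence.

The flow $W(j)$ is obtained from its latching object by attaching one cell $I^{p-1}$ over $c$, that of the full chain. This proves the second claim. It also shows that $Y\mapsto\mathrm{Map}(W(-),Y)$ is right Quillen for the Reedy structure, in which all diagrams are cofibrant.

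The left adjoint sends $NY$ to the coend $\int^jNY(j)\otimes W(j)$. This is the Boardman–Vogt resolution [BV] of $Y$. Its paths are the tuples $(y_1,\dots,y_p;t_1,\dots,t_{p-1})$, where a parameter $t_i=0$ may be erased by composing $y_i$ and $y_{i+1}$; concatenation inserts a parameter $1$. Shrinking all the $t_i$ to $0$ shows that the derived counit is a weak equivalence. This proves the first claim. ∎

Let $D$ be a finite set of morphisms of $C$, closed under taking factors. Let $J\subset J_\infty$ be the finite full subcategory of sequences with $p\le d+2$ and $c_1\cdots c_p\in D$. Define $Y^D_c=P_dY_c$ for $c\in D$, and let $Y^D_c$ be a point otherwise. Since the complement of $D$ is an ideal, $Y^D$ is a flow over $C$.

**5.1.2. Proposition.** *For all flows $X,Y$ over $C$, the nerve induces a bijection*
$$[X,Y^D]\cong[P_dNX|_J,\,P_dNY|_J].$$
*If $X$ is finite, with cells of dimension at most $d$ lying over $D$, then moreover $[X,Y]\cong[X,Y^D]$.*

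*Proof.* At an object outside $J$, either $Y^D_c$ is a point, or it is $d$-truncated and $\partial I^{p-1}$ is a sphere of dimension at least $d+1$. By Lemma 5.1.1, the matching map of $NY^D$ at this object is an equivalence.

Since $J$ is closed under faces, extending maps by induction on $p$ shows that restriction from $\mathrm{Map}(NX,NY^D)$ to $\mathrm{Map}(NX|_J,NY^D|_J)$ is an equivalence. As $NY^D|_J=P_dNY|_J$, the first claim follows from full faithfulness.

The second follows by induction on the cells of $X$, because $Y_c\to Y_c^D$ is $(d+1)$-connected for $c\in D$. ∎

### 5.2. Decidability and arithmeticity

**5.2.1. Theorem.** *Let $X,Y$ be finite flows, both in class (A) or both in class (B). One can list the isomorphisms $\pi_0X\to\pi_0Y$ induced by isomorphisms in the homotopy category of flows. In particular, one can decide whether $X$ and $Y$ are weakly S-homotopy equivalent.*

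*Proof.* List all isomorphisms $\pi_0X\to\pi_0Y$ by Lemma 2.3.1. Fix one, and use it to view $X$ and $Y$ as flows over $C=\pi_0X$. We must decide whether they are equivalent over $C$.

Let $d$ bound the dimensions of their cells, and let $D$ be the set of factors of the classes of these cells. Apply Proposition 5.1.2 to the four ordered pairs formed from $X$ and $Y$. The resulting bijections are induced by a functor, so
$$X\simeq Y\text{ over }C\iff P_dNX|_J\simeq P_dNY|_J.$$

In class (B), the two diagrams are objectwise nilpotent. They have effective homology by Proposition 2.3.2 and the Eilenberg–Zilber theorem. Theorem 4.4.1(a) concludes.

In class (A), they consist of finite virtually nilpotent simplicial sets. So inequivalence is semi-decidable by Theorem 4.4.1(b). Equivalence is semi-decidable too. Indeed, $\mathrm{Ex}^\infty$ is a computable fibrant replacement of flows, and a morphism or homotopy out of a finite flow is determined by finitely many simplices. We can therefore enumerate morphisms $f:X\to\mathrm{Ex}^\infty Y$ and $g:Y\to\mathrm{Ex}^\infty X$ over $C$, together with homotopies from $\mathrm{Ex}^\infty(g)f$ and $\mathrm{Ex}^\infty(f)g$ to the canonical inclusions. Run the two procedures in parallel. ∎

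Only the components over $D$ need to satisfy the nilpotence hypothesis.

The theorem also handles labelled flows. A labelling is a morphism to a discrete flow, so preserving it is a condition on the isomorphism of $\pi_0$.

For finite loopless flows, one may also compare just the full subflows on chosen sets of observable states. Their Boardman–Vogt resolutions are again finite loopless flows.

**5.2.2. Theorem.** *Let $X$ be in class (B). The homotopy self-equivalences acting trivially on $\pi_0X$ form a subgroup of finite index, which maps onto an arithmetic group with finite kernel.*

*Proof.* The index is finite by Lemma 2.3.1. By Proposition 5.1.2, the subgroup is the group of homotopy self-equivalences of $P_dNX|_J$. Apply Proposition 3.2.1 and Theorem 3.3.2. ∎

### 5.3. Precubical set

The classes of $|K|_{flow}$ are the edge paths of $K$ modulo its squares. Each class therefore has a length.

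**5.3.1. Corollary.** *There is an algorithm which, given $n$ and finite precubical sets $K,K'$ of dimension at most $n$ whose path components of length at most $n$ are virtually nilpotent, decides whether $|K|_{flow}\simeq|K'|_{flow}$.*

*Proof.* Consider the cocubical flow $[m]\mapsto W(\{0<1\}^m)$. It maps to $[m]\mapsto\{0<1\}^m$ by an objectwise weak equivalence. Its latching object at $[m]$ is the subcomplex formed by the chains contained in a proper face, so its latching maps are cofibrations. By [G3, Corollary 4.2.5 and Theorem 4.2.6], any cocubical flow with these two properties gives a realization functor equivalent to $|-|_{flow}$. Thus
$$|K|_{flow}\simeq\varinjlim_{\square[m]\to K}W(\{0<1\}^m).$$

The right-hand side is a finite flow, computable from $K$. The cells contributed by an $m$-cube have length $m\ge1$, so the flow is locally finite. In the proof of Theorem 5.2.1, the set $D$ then consists of classes of length at most $n$. Here we use that isomorphisms of $\pi_0$ preserve length, the edges being the indecomposable classes. ∎

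In the small realization $\mathrm{gl}(K)$ of [G3, Theorem 4.2.4], an $m$-cube contributes one globular cell of dimension $m-1$. So the fundamental groups of the path spaces depend only on $K_{\le3}$. If they are finite, the corollary applies whatever the cubes of higher dimension are.

### 5.4. Arbitrary fundamental groups

**5.4.1. Theorem.** *Weak S-homotopy equivalence of flows of finite precubical sets is decidable in dimension at most 2. It is undecidable for 3-dimensional precubical sets with 1-skeleton $\square[3]_{\le1}$.*

*Proof.* Suppose $\dim K\le2$, and put $X=\mathrm{gl}(K)$. For a class $c$ of length 2, the space $X_c$ is a connected graph, with edge paths as vertices and squares as edges. The flow $X$ is obtained from the free flow on $K_{\le1}$ by attaching the globes of these graphs along their vertices.

Relative to its vertices, the homotopy type of a finite connected graph is determined by its number of edges. So two such flows are equivalent if some isomorphism of 1-skeleta matches the classes of length 2 and their numbers of squares. The converse holds because an equivalence preserves indecomposable classes and Euler characteristics. This condition is decidable.

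For dimension 3 we use Markov's device of adding trivial relators. Every finite group presentation can be effectively put in the form
$$G=\langle E\mid e,\ \ x\bar x\ (x\in E),\ \ xyz\ ((x,y,z)\in R)\rangle,$$
where $x\mapsto\bar x$ is an involution of the finite set $E$ fixing an element $e$, and $R\subset E^3$.

In $\mathrm{gl}(\partial\square[3])$, the path space from $000$ to $111$ is a hexagon, whose sides correspond to the six faces. Choose three consecutive sides. Replace each of the corresponding faces by a family of squares indexed by $E$, all with the boundary of that face. Each of the three sides becomes a family of parallel edges.

A triple $(x,y,z)\in E^3$ now determines a copy of $\partial\square[3]$. Filling it with a cube attaches a disc along the corresponding hexagon. Let $K$ be obtained by filling the triples of $R$ and all triples
$$(x,\bar x,e),\qquad(x,e,\bar x),\qquad(e,x,\bar x).$$

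The hexagon $(e,e,e)$ is filled. After collapsing it, the fundamental group of the path space has generators $x_1,x_2,x_3$ for $x\in E$, with $e_1=e_2=e_3=1$, and a relation $x_1y_2z_3=1$ for each filled triple. The three displayed families say exactly that $x_1=x_2=x_3$ and that $\bar x$ is inverse to $x$. So this group is $G$.

Let $K'$ be $K$ with a further cube on $(x,e,e)$ for each $x\in E$. Let $K''$ be $K$ with $|E|$ further cubes on $(e,e,e)$.

If $G$ is trivial, all the new attaching maps $\mathrm{Glob}(S^1)\to\mathrm{gl}(K)$ are homotopic, so $\mathrm{gl}(K')\simeq\mathrm{gl}(K'')$. If $G$ is nontrivial, the path spaces from the initial to the final state have fundamental groups $1$ and $G$, so the flows are inequivalent. Triviality of $G$ is undecidable by the Adian–Rabin theorem [Rb]. ∎

## 6. Equivariant and categorical homotopy type

### 6.1. Finite $G$-complex

**6.1.1. Theorem.** *Weak equivalence is decidable for finite cell complexes of diagrams over a finite category, when all components of their values are virtually nilpotent. In particular, for a finite group $G$, equivariant homotopy equivalence is decidable for finite $G$-simplicial sets whose fixed sets have virtually nilpotent components.*

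*Proof.* Let $Z,Z'$ be two such diagrams, of dimension at most $d$. List the isomorphisms $\pi_0Z\cong\pi_0Z'$. For each one, the components form two finite cell complexes of connected spaces over the category of elements of $\pi_0Z$.

By induction on cells, these two complexes are equivalent if and only if their truncations $P_d$ are. Inequivalence is thus semi-decidable by Theorem 4.4.1(b). Equivalence is semi-decidable as in the proof of Theorem 5.2.1.

The fixed sets of a finite $G$-simplicial set form a finite cell complex over the opposite of the orbit category. By Elmendorf's theorem [El], two $G$-complexes are equivariantly homotopy equivalent if and only if these diagrams are weakly equivalent. ∎

### 6.2. Finite $(\infty,1)$-category

The rigidification $\mathfrak CS$ of a simplicial set $S$ is a simplicial category with one cell $I^{p-1}$ for each nondegenerate $p$-simplex, $p\geq1$. Two simplicial sets are Joyal equivalent if and only if their rigidifications are equivalent [Lu].

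**6.2.1. Theorem.** *Joyal equivalence is decidable for finite simplicial sets $S$ such that $\pi_0\mathfrak CS$ is finite and the mapping spaces of $\mathfrak CS$ have nilpotent components.*

*Proof.* Let $S,S'$ have dimension at most $d$, and put $\mathcal X=\mathfrak CS$ and $\mathcal Y=\mathfrak CS'$. The functor $\mathcal Y\to P_d\mathcal Y$ is $(d+1)$-connected on mapping spaces and on spaces of objects. Induction on cells gives $[\mathcal X,\mathcal Y]\cong[P_d\mathcal X,P_d\mathcal Y]$, and likewise for the other pairs. So it suffices to compare $P_d\mathcal X$ and $P_d\mathcal Y$.

Compute the finite homotopy categories by the search of Lemma 2.3.1. Let $X$ and $Y$ be the full subcategories on one object of each isomorphism class, regarded as flows by forgetting the identities.

If $P_d\mathcal X\simeq P_d\mathcal Y$, then $P_dX\simeq P_dY$ as flows. Conversely, an equivalence of these flows induces an isomorphism of their semicategories $\pi_0$, and so preserves the classes of the identities. By Harpaz's theorem, which identifies quasi-unital $\infty$-categories with $\infty$-categories [Ha], we get $P_d\mathcal X\simeq P_d\mathcal Y$.

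Fix one of the finitely many identifications $\pi_0X=\pi_0Y=C$, and take for $D$ all morphisms of $C$. By the first claim of Proposition 5.1.2, the flows $P_dX$ and $P_dY$ are equivalent over $C$ if and only if $P_dNX|_J\simeq P_dNY|_J$. These diagrams have effective homology by the remark following Proposition 2.3.2. Theorem 4.4.1(a) concludes. ∎
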